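# A SHORT PROOF OF THE ESTIMATION BOUNDARY FOR THE PROPORTION OF FALSE NULL HYPOTHESES

Claude

*Autonomous unpublished manuscript*

Meinshausen and Rice determined when their lower confidence bound for the proportion of false null hypotheses recovers all of that proportion and when it recovers none. We give a short proof of this theorem. If the penalty in the estimate is shared equally among the false null hypotheses, the estimate is bounded by an average whose terms each depend on one $p$-value. The two sides of the boundary then follow from the inequalities of Markov and Chebyshev. The same bound handles fixed alternatives and gives a necessary and sufficient condition for consistency in the sparse case.

**1. Introduction.** An occultation survey tests an enormous number of brief stretches of starlight for the shadow of a distant object. Even if no single shadow can be identified with confidence, the data may reveal how many there were. This example led Meinshausen and Rice [6] to study lower confidence bounds for the number of false null hypotheses.

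Let $P_1,\ldots,P_n$ be independent $p$-values and let $S$ be the set of false null hypotheses, so that $P_i$ is uniform on $[0,1]$ for $i\notin S$. Write $n_1=|S|$, $n_0=n-n_1$ and $\lambda=n_1/n$. The estimate $\hat\lambda$ of [6] maximizes, over thresholds $t$, a penalized excess of $p$-values below $t$.

The main result of that paper, its Theorem 3, is a phase transition. Suppose that $\lambda$ is about $n^{-\gamma}$, that the $p$-values in $S$ are about $n^{-r}$, and that the penalty is about $n^{-1/2}t^\nu$. Then $\hat\lambda/\lambda$ tends to one if $\nu r>\gamma-\frac12$ and to zero if $\nu r<\gamma-\frac12$.

Most of the original proof is spent on the second assertion, which requires control of all thresholds at once. We remove the supremum over thresholds at the outset, by a deterministic inequality (Theorem 1). What remains is to compare $\lambda$ with the penalty at a quantile of the alternative distribution. The complete proof consists of Theorem 1, Lemmas 1 and 2, and the proof of Theorem 3 in Section 5. Beyond the inequalities of Markov and Chebyshev, it uses only the binomial central limit theorem and one textbook property of slowly varying functions. Theorems 2 and 4 are by-products.

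The estimate with a constant penalty is due to Genovese and Wasserman [4], and the sparse scaling follows Donoho and Jin [3]. Cai, Jin and Low [2] showed that a different estimate, built for two-point Gaussian mixtures, is consistent in a larger region. The closest later work is that of Jeng [5], whose Theorem 2.1 gives a sufficient condition for consistency under dependence, for monotone bounding functions. That theorem does not cover convergence to zero, for which we know of no proof in this generality other than the original. Section 3.4 says which of our steps come from [6].

**2. Theory and methodology.** We first recall the construction in [6]. Let $U_n$ be the empirical distribution function of $n$ independent uniform variables, and let $F_n$ be that of the $p$-values.

DEFINITION 1. A *bounding function* is a function $\delta:(0,1)\to(0,\infty)$. Put

$$V_n=\sup_{0<t<1}\frac{U_n(t)-t}{\delta(t)},\tag{1}$$

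which is almost surely positive. Positive numbers $\beta_n$ form a *bounding sequence* at levels $\alpha_n$ if $n\beta_n$ is nondecreasing and $P(V_n>\beta_n)<\alpha_n$. The associated estimate is

$$\hat\lambda=\sup_{0<t<1}\frac{F_n(t)-t-\beta_n\delta(t)}{1-t}.\tag{2}$$

Our argument uses two further quantities.

DEFINITION 2. The *cost* of a $p$-value $p\in[0,1]$ is

$$w(p)=\inf\Big\{\frac{\delta(t)}{1-t}:\ t\in(0,1),\ t\ge p\Big\},\tag{3}$$

with $w(1)=\infty$. The *remaining penalty* is $\Delta=\beta_n-(1-\lambda)V_{n_0}$, where $V_{n_0}$ is computed from the $p$-values of the true null hypotheses.

Thus $w$ is nondecreasing, and $\beta_nw(p)$ is the least penalty paid in (2) by a threshold that captures $p$. We write $x_+=\max(x,0)$ and take $0\cdot\infty=0$.

THEOREM 1. *Let $0<\lambda<1$. Whenever $\Delta\ge0$,*

$$\frac{\hat\lambda}{\lambda}\le\frac1{n_1}\sum_{i\in S}\Big(1-\frac{\Delta\,w(P_i)}{\lambda}\Big)_+.\tag{4}$$

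PROOF. The true null hypotheses contribute at most $(1-\lambda)V_{n_0}\delta(t)$ to $F_n(t)-t$. For each false one, $\mathbf 1\{P_i\le t\}-t\le(1-t)\mathbf 1\{P_i\le t\}$. Sharing the remaining penalty equally among the false ones gives

$$\frac{F_n(t)-t-\beta_n\delta(t)}{\lambda(1-t)}\le\frac1{n_1}\sum_{i\in S}\Big(\mathbf 1\{P_i\le t\}-\frac{\Delta}{\lambda}\,\frac{\delta(t)}{1-t}\Big).\tag{5}$$

The $i$th summand is at most $0$ if $t<P_i$, and at most $1-\Delta w(P_i)/\lambda$ if $t\ge P_i$. □

Since $n\beta_n\ge n_0\beta_{n_0}$, the remaining penalty satisfies

$$\frac{\Delta}{\beta_n}\ge1-\frac{V_{n_0}}{\beta_{n_0}}.\tag{6}$$

The right side of (4) is at most one. At a constant level $\alpha$, Theorem 1 therefore contains the coverage property $P(\hat\lambda\le\lambda)\ge1-\alpha$ of [6].

2.1. *Bounding functions.* We say that $\delta$ has *index* $\nu\ge0$ if

$$\delta(t)=t^{\nu+o(1)},\qquad t\to0.\tag{7}$$

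The class $Q_\nu$ of [6] consists of bounding functions that are regularly varying at zero with power $\nu$ and satisfy $\delta(1-t)\ge\delta(t)$ for $t<\frac12$. As usual, regular variation includes measurability.

Every member of $Q_\nu$ has index $\nu$. Indeed, a positive measurable function $\ell$ that varies slowly at infinity satisfies $\log\ell(x)/\log x\to0$ ([1], Proposition 1.3.6), and this applies to $\ell(x)=x^\nu\delta(1/x)$. We use no other property of $Q_\nu$.

If $\nu>0$, then $\delta(t)\to0$ as $t\to0$. Letting $t\to0$ in (2) then shows that $\hat\lambda\ge0$, so that $\hat\lambda_+=\hat\lambda$.

2.2. *Asymptotic properties of the cost.* From now on we make the standing assumption of Section 3 of [6], numbered (16) there:

$$V_n/\beta_n\xrightarrow{p}0.\tag{8}$$

For the usual bounding functions, $w$ is explicit. For example, $\delta(t)=\sqrt{t(1-t)}$ gives $w(p)=\sqrt{p/(1-p)}$. The next lemma covers general $\delta$, which need not be monotone or continuous.

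LEMMA 1. (a) *For every $a\in(0,1)$, $\sqrt n\,\beta_nw(a)\to\infty$. In particular, $w(a)>0$ and $\sqrt n\,\beta_n\to\infty$.*

(b) *If $\delta$ has index $\nu$, then $w(t)=t^{\nu+o(1)}$ as $t\to0$.*

PROOF. (a) Choose $t_j\in[a,1)$ with $\delta(t_j)/(1-t_j)\to w(a)$ and $t_j\to s\in[a,1]$. The function $M_n(t)=(U_n(t)-t)/(1-t)$, with $M_n(1)=1$, is almost surely continuous at $s$. Hence $M_n(s)\le\beta_nw(a)$ almost surely on $\{V_n\le\beta_n\}$, an event whose probability tends to one. But $\sqrt nM_n(s)$ has a nondegenerate normal limit if $s<1$, and equals $\sqrt n$ if $s=1$. So $\sqrt n\,\beta_nw(a)\to\infty$.

(b) Given $\eta>0$, choose $a$ such that $\delta(u)\ge u^{\nu+\eta}$ on $(0,a]$. For $t\le a$,

$$\min\{t^{\nu+\eta},w(a)\}\le w(t)\le\delta(t)/(1-t).$$

Since $w(a)>0$, the claim follows. □

**3. Power.** Let the $p$-values in $S$ have a common distribution function $G$, which may depend on $n$, and let $X$ have distribution $G$. As in [6], we take $0<\lambda<1$ and $n_0\to\infty$; the latter is automatic when $\lambda\to0$. The levels are said to *vanish slowly* if, in addition to (8),

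$$\beta_n=O\big(\sqrt{(\log n)/n}\,\big).\tag{9}$$

All results on power come from the following two bounds.

LEMMA 2. (a) *With probability tending to one,*

$$\frac{\hat\lambda_+}{\lambda}\le Y_n:=\frac1{n_1}\sum_{i\in S}\Big(1-\frac{\beta_nw(P_i)}{2\lambda}\Big)_+\le1.\tag{10}$$

*In particular, $\hat\lambda_+/\lambda\xrightarrow{p}0$ if $P(\beta_nw(X)<2\lambda)\to0$.*

(b) *For any nonrandom $t=t_n\in(0,1)$,*

$$(1-t)\frac{\hat\lambda}{\lambda}\ge G(t)-t-\frac{\beta_n\delta(t)}{\lambda}-O_p\bigg(\sqrt{\frac{t+\lambda}{n\lambda^2}}\bigg).\tag{11}$$

PROOF. (a) By (6) and (8), $P(\Delta\ge\beta_n/2)\to1$, so Theorem 1 gives (10). The last claim is Markov's inequality, since $EY_n\le P(\beta_nw(X)<2\lambda)$.

(b) The variable $F_n(t)$ is an average of independent indicators. Its mean is $t+\lambda(G(t)-t)\le t+\lambda$, so its variance is at most $(t+\lambda)/n$. Evaluate (2) at $t$ and apply Chebyshev's inequality. □

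3.1. *Case* I: *a fixed alternative.* Here the cost $w(X)$ has a fixed distribution, and the outcome is decided by the ratio $\beta_n/\lambda$.

THEOREM 2. *Let $G$ be fixed with $G(0)=0$, and let $\lambda=n^{-\gamma+o(1)}$.*

(i) *Suppose that $\gamma\in[0,\frac12)$, that the levels vanish slowly, and that*

$$\sup_{0<t<1}\frac{G(t)-t}{1-t}=1.\tag{12}$$

*Then $\hat\lambda/\lambda\xrightarrow{p}1$.*

(ii) *If $\delta$ has index $\nu\in(\frac12,1]$ and $\gamma>1-\nu$, then $\hat\lambda/\lambda\xrightarrow{p}0$.*

REMARK 1. Theorem 2 of [6] is stated under the condition $\inf G'=0$, but its proof uses (12). The two conditions agree for concave $G$, which is the setting of [4], because then $(1-G(t))/(1-t)$ decreases to $\inf G'$ as $t\to1$. For general $G$, the condition $\inf G'=0$ is not sufficient; see Section 4.

3.2. *Case* II: *sparse alternatives of increasing strength.* Now suppose that, for some $r\in(0,1)$,

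$$\log G^{-1}(q)\sim-r\log n\qquad\text{for every }q\in(0,1).\tag{13}$$

The following is the main theorem.

THEOREM 3 (Meinshausen and Rice). *Let $\lambda=n^{-\gamma+o(1)}$ with $\gamma\in[\frac12,1)$, and let $G$ satisfy (13). Let $\delta$ have index $\nu\in[0,\frac12]$, as is the case for $\delta\in Q_\nu$, and let the levels vanish slowly.*

(i) *If $\nu r>\gamma-\frac12$, then $\hat\lambda/\lambda\xrightarrow{p}1$.*

(ii) *If $\nu r<\gamma-\frac12$, then $\hat\lambda_+/\lambda\xrightarrow{p}0$. For $\nu>0$ this is the statement $\hat\lambda/\lambda\xrightarrow{p}0$.*

REMARK 2. In [6] the boundary is written as $r=(\gamma-\frac12)/\nu$, and no positive part appears. For $\nu>0$ the conclusions are identical to ours. For $\nu=0$ and $\gamma>\frac12$ the boundary is read as $+\infty$. The positive part is then necessary, as Section 4 shows.

3.3. *An exact condition for consistency.* The bound (4) is sharp enough to characterize consistency in the sparse case. This needs none of (7), (9) and (13), and so it also applies on the boundary $\nu r=\gamma-\frac12$. Its sufficiency half is close in form to the condition in [5].

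THEOREM 4. *Assume (8), $n\lambda\to\infty$ and $\lambda=O(n^{-1/2})$. Then*

$$\frac{\hat\lambda}{\lambda}\xrightarrow{p}1\qquad\text{if and only if}\qquad\frac{\beta_nw(X)}{\lambda}\xrightarrow{p}0.$$

3.4. *Connection to the original proof.* Three ideas are taken from [6]:

- absorbing the true null hypotheses into half of the penalty, through the monotonicity of $n\beta_n$;
- bounding $\beta_n$ from below by the binomial fluctuation at one point;
- bounding $\hat\lambda$ from below by evaluating (2) at one threshold.

Our proofs of convergence to one are thus shortened forms of the original ones.

The proofs of convergence to zero are different. For Theorem 3, the original chooses an auxiliary exponent $\rho$, cuts the range of thresholds at $n^{-r-\rho}$ and controls five terms, numbered (37)–(41) there. One of these is a supremum of the centered empirical process of the alternatives. For Theorem 2 it makes a different cut and a second decomposition, (31)–(34), and quotes a theorem on weighted empirical processes.

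Inequality (4) replaces both decompositions. The range of thresholds is never cut, and no uniform law of large numbers is needed. The false null hypotheses enter only through the expectation $EY_n$. As a result, part (ii) of both theorems holds even if their $p$-values depend arbitrarily on one another and on those of the true null hypotheses.

**4. Examples.** Two examples justify Remarks 1 and 2. In both, take $\delta\equiv1$ and $\beta_n=\sqrt{\log(n+1)/n}$. Then (9) holds, and (8) holds because the Kolmogorov–Smirnov statistic is $O_p(n^{-1/2})$.

First let $G(t)=t^2$, so that $\inf G'=0$. Squaring the $p$-values in $S$ can only increase $F_n$, and it turns the whole sample into a uniform one. Hence $P(\hat\lambda\le0)\ge P(V_n\le\beta_n)\to1$. So (12) cannot be replaced by $\inf G'=0$.

Next let $G$ be arbitrary and $\gamma>\frac12$. When $\Delta\ge\beta_n/2$, every summand in (5) is at most $1-\beta_n/(2\lambda)$, which tends to $-\infty$. Hence $\hat\lambda/\lambda\to-\infty$ in probability. So the positive part in Theorem 3(ii) cannot be dropped when $\nu=0$.

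**5. Proofs.**

PROOF OF THEOREM 2. (i) For fixed $t$, the last two terms in (11) vanish, by (9) and $\gamma<\frac12$. So $\hat\lambda/\lambda\ge(G(t)-t)/(1-t)-o_p(1)$. Now use (12) and the upper bound (10).

(ii) Let $t=1/(2n)$. With probability tending to $1-e^{-1/2}$, one of $n$ uniform variables falls below $t$, and then $V_n\ge t/\delta(t)$. By (8), therefore, $\beta_n\ge t/\delta(t)=n^{\nu-1+o(1)}$ for large $n$. It follows that $\beta_n/\lambda\to\infty$. The variable $w(X)$ has a fixed distribution and is almost surely positive by Lemma 1(a). Lemma 2(a) applies, and $\hat\lambda_+=\hat\lambda$. □

PROOF OF THEOREM 3. Fix $q\in(0,1)$ and put $t=G^{-1}(q)$. Then $t=n^{-r+o(1)}$ and $P(X<t)\le q\le G(t)$.

(i) By (7) and (9),

$$\frac{\beta_n\delta(t)}{\lambda}\le n^{\gamma-1/2-\nu r+o(1)}\to0.$$

Since $r\ge2\nu r>2\gamma-1$ and $\gamma<1$, also $(t+\lambda)/(n\lambda^2)\to0$. Thus (11) gives $\hat\lambda/\lambda\ge q-o_p(1)$. As $q$ can be taken arbitrarily close to one, (10) completes the proof.

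(ii) By Lemma 1,

$$\frac{\beta_nw(t)}{\lambda}\ge n^{\gamma-1/2-\nu r+o(1)}\to\infty.$$

Since $w$ is nondecreasing, $P(\beta_nw(X)<2\lambda)\le P(X<t)\le q$ for large $n$. As $q$ can be taken arbitrarily close to zero, Lemma 2(a) completes the proof. □

PROOF OF THEOREM 4. If $\hat\lambda/\lambda\xrightarrow{p}1$, then $Y_n\xrightarrow{p}1$ by (10). Since $0\le Y_n\le1$,

$$EY_n=E\Big(1-\frac{\beta_nw(X)}{2\lambda}\Big)_+\to1,$$

which forces $\beta_nw(X)/\lambda\xrightarrow{p}0$.

For the converse, fix $q\in(0,1)$. Since $P(X\ge G^{-1}(q))\ge1-q$ and $w$ is nondecreasing, $\beta_nw(G^{-1}(q))=o(\lambda)$. By (3), for large $n$ there is $t=t_n\in(0,1)$ with

$$G(t)\ge q\qquad\text{and}\qquad\frac{\beta_n\delta(t)}{1-t}=o(\lambda).$$

As $\lambda=O(n^{-1/2})$, Lemma 1(a) implies $t\to0$.

Moreover, $t=o(n\lambda^2)$. Otherwise $t\ge cn\lambda^2$ along a subsequence, for some $c>0$. Along it, $nt\to\infty$ and $\beta_n\delta(t)=o(\sqrt{t/n})$. The central limit theorem would then give $P(U_n(t)-t>\beta_n\delta(t))\to\frac12$, contrary to (8).

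Hence (11) yields $\hat\lambda/\lambda\ge q-o_p(1)$. Let $q\to1$ and use (10). □
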